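\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{claim}{Claim}
\newtheorem{open}{Open Problem}

\newcommand{\Pw}{\mathcal P}
\newcommand{\A}{\mathcal A}
\newcommand{\G}{\mathcal G}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\NS}{\mathrm{NS}_\kappa}
\newcommand{\Bd}{\mathrm{Bd}}
\newcommand{\Col}{\mathrm{Col}}
\newcommand{\Win}{\mathsf{Win}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\rest}{{\upharpoonright}}
\newcommand{\cat}{{}^\frown}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1}}

\title{Welch Games and Precipitous Ideals without Cardinal Arithmetic}
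\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Foreman, Magidor and Zeman obtained a precipitous ideal on an inaccessible $\kappa$ from a winning strategy for Player II in the Welch game of length $\omega+1$, assuming $2^\kappa=\kappa^+$. We obtain one in ZFC. We also remove both side hypotheses from their theorem on closed dense trees: for non-measurable $\kappa$ and regular uncountable $\gamma\le\kappa^+$, Player II wins the game of length $\gamma$ exactly when there is a $\kappa$-measuring ideal with quotient $\Col(\gamma,2^\kappa)$.

Our ideals extend the nonstationary ideal but are not normal in general. We give conditions under which they can be taken normal, and a model showing that normality cannot be added to the tree theorem for any $\gamma\le\kappa$.
\end{abstract}

\maketitle

\section{Introduction}

Throughout the paper $\kappa$ is inaccessible. A \emph{$\kappa$-algebra} is a $\kappa$-complete subalgebra of $\Pw(\kappa)$ of size $\kappa$ that contains the singletons. By Keisler and Tarski \cite{KT}, weak compactness of $\kappa$ amounts to the ability to extend $\kappa$-complete filters on $\kappa$-algebras to $\kappa$-complete ultrafilters. Measurability provides one such ultrafilter on all of $\Pw(\kappa)$. The games of Holy and Schlicht \cite{HS}, developed by Nielsen and Welch \cite{NW}, interpolate between the two by asking how long the extension process can be kept up.

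\head{The games.} The \emph{Welch game} $\G^W_\gamma$ of \cite{FMZ} has $\gamma$ rounds. In round $i$, Player I names a $\kappa$-algebra $\A_i$ including his earlier ones. Player II answers with a uniform $\kappa$-complete ultrafilter $U_i$ on $\A_i$ including her earlier ones. She wins if she completes every round.

The game $\G^*_\omega$ has $\omega$ rounds. In it she must also ensure that $\bigcup_nU_n$ extends to a uniform $\kappa$-complete ultrafilter on the $\kappa$-algebra generated by $\bigcup_n\A_n$. A winning strategy in $\G^W_{\omega+1}$ gives one in $\G^*_\omega$. For regular $\gamma\le\kappa^+$, we write $\Win(\gamma)$ if Player II has a winning strategy in $\G^W_\gamma$ when $\gamma>\omega$, or in $\G^*_\omega$ when $\gamma=\omega$.

\head{Earlier work.} Welch asked whether $\Win(\omega_1)$ yields a non-principal precipitous ideal. Foreman, Magidor and Zeman \cite{FMZ} showed that if $2^\kappa=\kappa^+$, then $\Win(\omega)$ already yields a normal one on $\kappa$. If moreover $\kappa$ carries no $\kappa^+$-saturated ideal and $\omega<\gamma\le\kappa$, they derive from $\Win(\gamma)$ a normal ideal whose quotient has a dense $\gamma$-closed tree of height $\gamma$ \cite[Theorem 1.2]{FMZ}. Their first open problem asks whether these two hypotheses are needed, and whether some variant of the argument can do without them.

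Benhamou and Gitman \cite{BG} observed that the ideal so obtained is \emph{$\kappa$-measuring}, and that this property suffices to recover a winning strategy. As a partial answer to the problem, they showed that a measuring ideal with such a tree gives a strategy whose associated ideals are not $\kappa^+$-saturated. They also adapted the construction to $\Pw_\kappa(\lambda)$. Benhamou and Weltsch \cite{BW} proved the two-cardinal tree theorem under the analogues of both hypotheses.

Our main result answers Welch's question in ZFC.

\begin{theorem}\label{main}
If Player II has a winning strategy in $\G^*_\omega$, in particular if she has one in $\G^W_{\omega+1}$, then $\kappa$ carries a $\kappa$-complete precipitous ideal containing every nonstationary set.
\end{theorem}

\head{Closed dense trees.} For longer games the proof gives an exact characterization. Here $\Col(\gamma,\lambda)$ is the tree $\lambda^{<\gamma}$ under reverse inclusion.

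\begin{theorem}\label{tree}
For regular $\gamma$ with $\omega<\gamma\le\kappa^+$, the following are equivalent.
\begin{itemize}
\item[(a)] Player II has a winning strategy in $\G^W_\gamma$.
\item[(b)] There is a measuring ideal $I$ on $\kappa$ such that $\Pw(\kappa)/I$ has a dense $\gamma$-closed subset.
\item[(c)] Either $\kappa$ is measurable, or there is a measuring ideal $I\supseteq\NS$ such that $\Pw(\kappa)/I$ has a dense subset isomorphic to $\Col(\gamma,2^\kappa)$.
\end{itemize}
\end{theorem}

The implication from (b) to (a) is the one from \cite{FMZ,BG} mentioned above. The measurable case in (c) cannot be omitted (Remark~\ref{LU}).

The tree in \cite{FMZ} needs one immediate successor for each of the $2^\kappa$ possible moves of Player I. The two side hypotheses are there to supply antichains of this size. We produce the antichains instead by running $\kappa$ copies of the strategy on disjoint sets and combining them with one further copy, as in a sum of ultrafilters. The $\alpha$-th copy only has to record $c\cap\alpha$, and together the copies record an arbitrary $c\subseteq\kappa$.

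\head{Normality.} Sums are not normal, so Theorems~\ref{main} and~\ref{tree} give less than \cite{FMZ} in this one respect. Normality can be recovered in several cases. The first includes the case treated in \cite[Theorem 1.2]{FMZ}.

\begin{theorem}\label{normal}
Let $\gamma\le\kappa^+$ be an infinite regular cardinal and assume $\Win(\gamma)$. Suppose that one of the following holds.
\begin{itemize}
\item[(i)] No normal ideal on $\kappa$ is $2^\kappa$-saturated.
\item[(ii)] $\gamma=\kappa^+$ and $\kappa$ is not measurable.
\item[(iii)] $2^\kappa>\kappa^+$, and $2^\alpha=\alpha^+$ for all regular $\alpha$ in some club subset of $\kappa$.
\end{itemize}
Then there is a normal, measuring, precipitous ideal $I$ on $\kappa$ such that $\Pw(\kappa)/I$ has a dense subset isomorphic to $\Col(\gamma,2^\kappa)$.
\end{theorem}

\begin{corollary}\label{cor}
Assume $\Win(\omega)$. Then $\kappa$ carries a normal precipitous ideal unless all of the following hold: $2^\kappa>\kappa^+$; GCH fails at stationarily many regular $\alpha<\kappa$; $\kappa$ carries a normal $2^\kappa$-saturated ideal; and $\Win(\kappa^+)$ fails.
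\end{corollary}

\head{Can the tree theorem be made normal?} By (ii) it can when $\gamma=\kappa^+$. For every smaller $\gamma$ it cannot, even if $2^\kappa=\kappa^+$.

\begin{theorem}\label{model}
Let $\kappa$ be the measurable cardinal of $L[U]$. There is a generic extension of $L[U]$ in which $\kappa$ is inaccessible but not measurable, $2^\kappa=\kappa^+$, and:
\begin{itemize}
\item[(a)] Player II has a winning strategy in $\G^W_\kappa$;
\item[(b)] if $I$ is a normal precipitous ideal on $\kappa$, then $I$ is $\kappa^+$-saturated and $\Pw(\kappa)/I$ has no dense tree of height at most $\kappa$.
\end{itemize}
\end{theorem}

An ideal with a dense $\omega_1$-closed subset is precipitous. So in this model the conclusion of \cite[Theorem 1.2]{FMZ} fails for every $\gamma$, while Theorem~\ref{tree} applies. We do not settle whether the ideal of Theorem~\ref{main} can always be taken normal; see Section~\ref{s.open}.

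\head{Do the new cases occur?} The model of Theorem~\ref{model} violates the saturation hypothesis of \cite{FMZ} at a non-measurable cardinal. To violate the other hypothesis, start with GCH and $\kappa$ supercompact. Iterate $\mathrm{Add}(\alpha,\alpha^{++})*\Col(\alpha^+,\alpha^{++})$ with Easton support at the inaccessibles $\alpha\le\kappa$. Silver's lifting argument makes $\kappa$ measurable at the end. Just before the last collapse, $2^\kappa=\kappa^{++}$ and GCH holds at smaller inaccessibles, so $\kappa$ is not measurable. Yet $\Win(\kappa^+)$ holds there: Player II builds a descending sequence in the $\kappa^+$-closed collapse, deciding the future measure on each $\A_i$.

\head{Definitions and notation.} An \emph{ideal} is a proper $\kappa$-complete ideal on $\kappa$ that includes the ideal $\Bd$ of bounded sets. We write $J^+$ for $\Pw(\kappa)\setminus J$, and $X\subseteq_JY$ for $X\setminus Y\in J$. The relation $\subseteq^*$ is $\subseteq_\Bd$.

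A set $Y$ \emph{$J$-decides} $X$ if $Y\subseteq_JX$ or $Y\subseteq_J\kappa\setminus X$. It $J$-decides a family if it $J$-decides each member. The ideal $J$ is \emph{measuring} ($\kappa$-measuring in \cite{BG}) if for every family of at most $\kappa$ sets, every positive set has a positive subset that $J$-decides the family. It is \emph{$\lambda$-saturated} if $\Pw(\kappa)/J$ has no antichain of size $\lambda$. A partial order is \emph{$\gamma$-closed} if descending sequences of length less than $\gamma$ have lower bounds.

In the \emph{ideal game} for $J$ the players alternately choose positive sets $A_0\supseteq B_0\supseteq A_1\supseteq\cdots$, and the second player wins if the intersection is nonempty. By Galvin, Jech and Magidor \cite{GJM}, $J$ is precipitous if and only if the first player has no winning strategy.

\section{Systems and Their Hopeless Ideals}

Until the end of Section~\ref{s.normal}, $\gamma\le\kappa^+$ is an infinite regular cardinal. We first replace strategies by objects that are easier to combine.

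\begin{definition}
A \emph{$\gamma$-system over} an ideal $J$ is a nonempty partial order $P$ together with sets $Y_p\in J^+$, for $p\in P$, such that:
\begin{itemize}
\item[(S1)] if $q\le p$ then $Y_q\subseteq_JY_p$;
\item[(S2)] for each $p$ and each family $\A$ of at most $\kappa$ sets, there is $q\le p$ such that $Y_q$ $J$-decides $\A$;
\item[(S3)] $P$ is $\gamma$-closed;
\item[(S4)] if $p_0\ge p_1\ge\cdots$ then $\bigcap_nY_{p_n}\in J^+$.
\end{itemize}
The system is \emph{stationary} if $Y_p\cap C\in J^+$ for every $p$ and every club $C\subseteq\kappa$. Following \cite{FMZ}, the \emph{hopeless ideal} at $p$ is
\[
I_p=\{X\subseteq\kappa:\text{there is no }q\le p\text{ with }Y_q\subseteq_JX\}.
\]
\end{definition}

For $\gamma>\omega$, (S4) follows from (S1) and (S3). A system over $\Bd$ is stationary exactly when each $Y_p$ is a stationary set.

\begin{lemma}\label{hopeless}
Each $I_p$ is a measuring ideal including $J$, and $\{Y_q:q\le p\}$ is dense in $I_p^+$. If the system is stationary then $\NS\subseteq I_p$. If in addition $J=\Bd$, then $I_p$ is normal.
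\end{lemma}

\begin{proof}
Clearly $I_p$ is closed under subsets, $J\subseteq I_p$, and $\kappa\notin I_p$. Suppose $q\le p$ and $Y_q\subseteq_J\bigcup_{i<\rho}X_i$ with $\rho<\kappa$. Take $r\le q$ such that $Y_r$ decides every $X_i$. As $J$ is $\kappa$-complete and $Y_r\notin J$, we have $Y_r\subseteq_JX_i$ for some $i$. So $I_p$ is $\kappa$-complete. Density holds by definition, and (S2) makes $I_p$ measuring.

In a stationary system no $Y_q$ is $J$-contained in a nonstationary set, so $\NS\subseteq I_p$. Suppose also that $J=\Bd$ and $Y_q\subseteq^*\nabla_{i<\kappa}X_i$. Take $r\le q$ such that $Y_r$ decides every $X_i$. By Fodor's lemma some $Y_r\cap X_i$ is unbounded, and then $Y_r\subseteq^*X_i$.
\end{proof}

\begin{lemma}\label{converse}
If $\gamma>\omega$ and there is a $\gamma$-system over some ideal $J$, then $\Win(\gamma)$ holds.
\end{lemma}

\begin{proof}
In round $i$, Player II chooses $p_i$ below her earlier choices such that $Y_{p_i}$ decides $\A_i$. She plays $\{X\in\A_i:Y_{p_i}\subseteq_JX\}$.
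\end{proof}

The next proposition does the work of the auxiliary games of \cite[\S4]{FMZ}, without a filtration of $\Pw(\kappa)$ of length $\kappa^+$. It uses the classical device of a least unbounded function.

\begin{proposition}\label{system}
If $\Win(\gamma)$ holds, there is a stationary $\gamma$-system over $\Bd$.
\end{proposition}

\begin{proof}
Fix a winning strategy. A \emph{position} is a play according to it of successor length less than $\gamma$, ending with a move of Player II. We call that last move $U_p$. Positions have two properties.
\begin{itemize}
\item[(P1)] Given a chain of fewer than $\gamma$ positions and a family of at most $\kappa$ sets, some position extends the chain and has the family inside its last algebra.
\item[(P2)] If $\langle p_n:n<\omega\rangle$ is a chain of positions, then any countably many members of $\bigcup_nU_{p_n}$ have a common point.
\end{itemize}
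The first holds because $\gamma\le\kappa^+$ is regular and $\kappa^{<\kappa}=\kappa$. The second follows from the first if $\gamma>\omega$, and from the winning condition if $\gamma=\omega$.

Call $f:\kappa\to\kappa$ \emph{unbounded at} $p$ if $\{\xi:f(\xi)\ge\beta\}\in U_p$ for all $\beta<\kappa$. The identity is unbounded at every position. By (P2) there are $p^*$ and a function $f$ unbounded at $p^*$ such that
\begin{equation}\label{least}
\text{if $r$ extends $p^*$ and $g$ is unbounded at $r$, then }\{\xi:g(\xi)<f(\xi)\}\notin U_r.
\end{equation}
Otherwise we could build a chain of positions and functions which gives an infinite descending sequence of ordinals.

Let $R$ be the range of $f$, and let $P$ be the set of positions extending $p^*$. For $q\in P$ put $F_q=\{X\subseteq R:f^{-1}[X]\in U_q\}$. This family is nonempty, has size at most $\kappa$, and grows as $q$ is extended. Enumerate it as $\langle X^q_i:i<\kappa\rangle$ and let
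\[
Y_q=\{\beta\in R:\beta\in X^q_i\text{ for all }i<\beta\}.
\]
Then $Y_q\subseteq^*X$ for all $X\in F_q$.

\begin{claim}
For each $q\in P$ and each club $C$ there is a family $\A(q,C)$ of at most $\kappa$ sets with the following property. If $r$ extends $q$ and its last algebra includes $\A(q,C)$, then $Y_q\cap C\in F_r$.
\end{claim}

To prove this, define $h$ on $R$. If $\beta\notin Y_q$, let $h(\beta)$ be the least $i$ with $\beta\notin X^q_i$. If $\beta\in Y_q\setminus C$ and $\beta>\min C$, let $h(\beta)=\max(C\cap\beta)$. Otherwise let $h(\beta)=0$. Put $g=h\circ f$. Let $\A(q,C)$ consist of $f^{-1}[Y_q\cap C]$, the set $\{\xi:g(\xi)<f(\xi)\}$, and the sets $\{\xi:g(\xi)\ge\beta\}$ for $\beta<\kappa$.

Suppose $Y_q\cap C\notin F_r$. Then $B=\{\xi:f(\xi)\notin Y_q\cap C,\ f(\xi)>\min C\}$ is in $U_r$, and $g<f$ on $B$. Fix $\beta<\kappa$. For $U_r$-almost all $\xi\in B$ we have $f(\xi)\in\bigcap_{i<\beta}X^q_i$ and $f(\xi)>\min(C\setminus\beta)$, and for these $g(\xi)\ge\beta$. So $g$ is unbounded at $r$, contrary to \eqref{least}. This proves the claim.

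In particular each $Y_q$ is stationary. Order $P$ by letting $r\le q$ if either $r=q$, or $r$ extends $q$ and $Y_q\in F_r$. This is a partial order satisfying (S1). For (S2), extend $q$ so that the last algebra includes $\A(q,\kappa)$ and the sets $f^{-1}[X]$ for $X\in\A$. For (S3), apply (P1) to the given sequence $\langle q_i\rangle$ and the family $\bigcup_i\A(q_i,\kappa)$.

Finally, (S4) is clear for eventually constant sequences. For any other sequence $q_0\ge q_1\ge\cdots$, each $f^{-1}[Y_{q_n}]$ belongs to some $U_{q_m}$, as does each $\{\xi:f(\xi)\ge\beta\}$. By (P2), $\bigcap_nY_{q_n}$ is unbounded.
\end{proof}

\section{Wide Systems}

Call a system \emph{wide} if none of its hopeless ideals is $2^\kappa$-saturated. The first proposition is an abstract form of the tree construction in \cite[\S5]{FMZ}.

\begin{proposition}\label{refine}
Suppose there is a wide stationary $\gamma$-system over $J$. Then there is a measuring precipitous ideal $I\supseteq\NS$ such that $\Pw(\kappa)/I$ has a dense subset isomorphic to $\Col(\gamma,2^\kappa)$. If $J=\Bd$, then $I$ is normal.
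\end{proposition}

\begin{proof}
Let $\lambda=2^\kappa$, and list all families of at most $\kappa$ subsets of $\kappa$ as $\langle\A_\xi:\xi<\lambda\rangle$. We choose $p_s\in P$ for $s\in\lambda^{<\gamma}$, and write $Y_s$ for $Y_{p_s}$. Let $p_\emptyset$ be arbitrary, and take lower bounds at limit lengths. Given $p_s$, fix an antichain $\langle E^s_\xi:\xi<\lambda\rangle$ of $I_{p_s}$-positive sets. Choose $p_{s\cat\xi}\le p_s$ so that $Y_{s\cat\xi}\subseteq_JE^s_\xi$ and $Y_{s\cat\xi}$ $J$-decides $\A_\xi$.

The sets $Y_s$ form a stationary $\gamma$-system over $J$ indexed by $\Col(\gamma,\lambda)$. Let $I$ be its hopeless ideal at $\emptyset$. In view of Lemma~\ref{hopeless}, it remains to identify the order on the $Y_s$ and to prove precipitousness. We first show that
\begin{equation}\label{order}
Y_t\subseteq_JY_s\quad\Longrightarrow\quad s\subseteq t.
\end{equation}
If not, then after extending $t$ we may assume that $s\supseteq u\cat\xi$ and $t\supseteq u\cat\eta$ with $\xi\ne\eta$. Then $p_t\le p_u$ and $Y_t\subseteq_JE^u_\xi\cap E^u_\eta$. This is impossible, since the intersection lies in $I_{p_u}$.

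Now suppose $s\not\subseteq t$. Take $t'\supseteq t$ incomparable with $s$ such that $Y_{t'}$ $J$-decides $Y_s$. By \eqref{order}, $Y_{t'}\subseteq_JY_t\setminus Y_s$, so $Y_t\not\subseteq_IY_s$. Thus $s\mapsto[Y_s]_I$ is an isomorphism of $\Col(\gamma,\lambda)$ onto a dense set.

In the ideal game for $I$, the second player answers $A_n$ by choosing $s_n$ with $Y_{s_n}\subseteq_JA_n$ and playing $B_n=A_n\cap Y_{s_n}$. By \eqref{order}, $s_n\subseteq s_{n+1}$. The set $\bigcap_nB_n$ differs from $\bigcap_nY_{s_n}$ by a member of $J$, so it is nonempty by (S4). Hence $I$ is precipitous.
\end{proof}

Non-measurability alone gives antichains of size $\kappa$. This is the familiar argument of Tarski and L\'evy--Silver; see \cite[\S16]{Ka}.

\begin{lemma}\label{split}
If $\kappa$ is not measurable, then every measuring ideal $I$ has $\kappa$ pairwise disjoint positive sets.
\end{lemma}

\begin{proof}
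Every positive set splits into two positive sets, as otherwise $\kappa$ would be measurable. Define $X_x$ for $x\in2^{<\kappa}$, starting with $X_\emptyset=\kappa$ and intersecting at limits. Let $X_{x\cat0},X_{x\cat1}$ partition $X_x$, with both pieces positive if $X_x$ is.

Let $Y\in I^+$ decide all the $X_x$. For $i<\kappa$, the sets $X_x$ with $x\in2^i$ partition $\kappa$ into fewer than $\kappa$ pieces. So there is a unique $x_i\in2^i$ with $Y\subseteq_IX_{x_i}$, and the $x_i$ form a branch. The sets $X_{x_i}\setminus X_{x_{i+1}}$ are as required.
\end{proof}

The next proposition is the main step. It raises $\kappa$ to $2^\kappa$.

\begin{proposition}\label{sum}
Suppose $\kappa$ is not measurable and there is a stationary $\gamma$-system over $\Bd$. Then there is a wide stationary $\gamma$-system over some ideal.
\end{proposition}

\begin{proof}
Let $\langle Y_p:p\in P\rangle$ be the given system. Lemmas~\ref{hopeless} and~\ref{split} give the following.
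\begin{itemize}
\item[($*$)] For each $p\in P$ there are a partition $\langle E_i:i<\kappa\rangle$ of $\kappa$ and elements $p_i\le p$ with $Y_{p_i}\subseteq^*E_i$.
\end{itemize}
In particular we may fix a partition $\langle X_\alpha:\alpha<\kappa\rangle$ of $\kappa$ and elements $r_\alpha\in P$ with $Y_{r_\alpha}\subseteq^*X_\alpha$. Let
\[
J=\{Z\subseteq\kappa:Z\cap X_\alpha\text{ is bounded for all sufficiently large }\alpha<\kappa\}.
\]
Since $\kappa$ is regular and each $X_\alpha$ is unbounded, $J$ is an ideal.

Let $P^*$ consist of all $\pi=(p,\langle q_\alpha:\alpha<\kappa\rangle)$ with $p\in P$ and $q_\alpha\le r_\alpha$, ordered coordinatewise. Put
\[
Z_\pi=\bigcup_{\alpha\in Y_p}(Y_{q_\alpha}\cap X_\alpha).
\]
For each of the unboundedly many $\alpha\in Y_p$, the set $Z_\pi\cap X_\alpha$ differs boundedly from the stationary set $Y_{q_\alpha}$. Hence $Z_\pi\cap C\in J^+$ for every club $C$. We check that the $Z_\pi$ form a $\gamma$-system over $J$.

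For (S1), let $\pi'=(p',\langle q'_\alpha\rangle)\le\pi$. Then $(Z_{\pi'}\setminus Z_\pi)\cap X_\alpha$ is bounded unless $\alpha$ lies in the bounded set $Y_{p'}\setminus Y_p$.

For (S2), let $\pi$ and $\A$ be given. Choose $q'_\alpha\le q_\alpha$ so that $Y_{q'_\alpha}$ $\Bd$-decides $\A$. For $X\in\A$ put $X^*=\{\alpha:Y_{q'_\alpha}\subseteq^*X\}$. Choose $p'\le p$ so that $Y_{p'}$ $\Bd$-decides every $X^*$, and let $\pi'=(p',\langle q'_\alpha\rangle)$. If $Y_{p'}\subseteq^*X^*$ then $Z_{\pi'}\subseteq_JX$, and otherwise $Z_{\pi'}\subseteq_J\kappa\setminus X$.

Property (S3) holds coordinatewise.

For (S4), let $\pi_n=(p_n,\langle q_{n,\alpha}\rangle)$ be descending. The set $\bigcap_nY_{p_n}$ is unbounded. For each $\alpha$ in it, $X_\alpha\cap\bigcap_nZ_{\pi_n}=X_\alpha\cap\bigcap_nY_{q_{n,\alpha}}$ is unbounded. So $\bigcap_nZ_{\pi_n}\in J^+$.

It remains to show that the system is wide. Fix $\pi=(p,\langle q_\alpha\rangle)$. Since $2^{|\alpha|}<\kappa$, ($*$) gives elements $q_\alpha^a\le q_\alpha$, for $a\subseteq\alpha$, such that $Y_{q_\alpha^a}\cap Y_{q_\alpha^b}$ is bounded whenever $a\ne b$. For $c\subseteq\kappa$ let
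\[
\pi_c=(p,\langle q_\alpha^{c\cap\alpha}:\alpha<\kappa\rangle)\le\pi.
\]
If $c\neq d$, then $c\cap\alpha\ne d\cap\alpha$ for all large $\alpha$, so $Z_{\pi_c}\cap Z_{\pi_d}\in J\subseteq I_\pi$. The sets $Z_{\pi_c}$ therefore form an antichain of $2^\kappa$ many $I_\pi$-positive sets.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{main} and~\ref{tree}]
If $\kappa$ is measurable, the dual of a normal measure witnesses Theorem~\ref{main} and Theorem~\ref{tree}(b). If $\kappa$ is not measurable and $\Win(\gamma)$ holds, apply Propositions~\ref{system}, \ref{sum} and~\ref{refine} in turn. For $\gamma=\omega$ this proves Theorem~\ref{main}. For $\gamma>\omega$ it proves that (a) implies (c).

It is now clear that (c) implies (b). Finally, representatives for the dense set in (b) form a $\gamma$-system over $I$, so (b) implies (a) by Lemma~\ref{converse}.
\end{proof}

\section{Normal Ideals}\label{s.normal}

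If the system of Proposition~\ref{system} is already wide, the sum can be skipped and normality is kept.

\begin{lemma}\label{gch}
Under hypothesis (iii) of Theorem~\ref{normal}, no normal measuring ideal $I$ is $2^\kappa$-saturated.
\end{lemma}

\begin{proof}
We first show that the singular limit ordinals form a set in $I$. Otherwise, by normality, those of some fixed cofinality $\rho$ form a positive set $A$. For $\alpha\in A$ choose a sequence $\langle g_i(\alpha):i<\rho\rangle$ cofinal in $\alpha$. Let a positive $Y\subseteq A$ decide all fibers of all the $g_i$. By normality, each $g_i$ is constant on $Y$ modulo $I$. So the $g_i$ are simultaneously constant on a positive set, which is absurd.

Hence the set $S$ of infinite regular $\alpha<\kappa$ with $2^\alpha=\alpha^+$ has its complement in $I$. For $\alpha\in S$ fix a bijection $e_\alpha:\Pw(\alpha)\to[\alpha,\alpha^+)$. For $\tau\in[\kappa,\kappa^+)$ fix a well-ordering $R_\tau$ of $\kappa$ of type $\tau$. For $X\subseteq\kappa$ put
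\[
E(X,\tau)=\{\alpha\in S:e_\alpha(X\cap\alpha)=\operatorname{otp}(R_\tau\rest\alpha)\}.
\]
If $X\neq X'$, then $E(X,\tau)\cap E(X',\tau)$ is bounded.

Let $A\in I^+$ and $X\subseteq\kappa$. We claim that $A\cap E(X,\tau)\in I^+$ for some $\tau$. For $\alpha\in S$ choose a well-ordering $R^\alpha$ of $\alpha$ of type $e_\alpha(X\cap\alpha)$. Let a positive $Y\subseteq A\cap S$ decide each set $B_{ij}=\{\alpha\in S:(i,j)\in R^\alpha\}$, and put $R=\{(i,j):Y\subseteq_IB_{ij}\}$. By normality, $R\rest\alpha=R^\alpha$ for $I$-almost all $\alpha\in Y$. So $R$ well-orders $\kappa$, in some type $\tau$. Since $R\rest\alpha\cong R_\tau\rest\alpha$ for club many $\alpha$, we get $Y\subseteq_IE(X,\tau)$, as claimed.

For a fixed $A$ we have thus divided $\Pw(\kappa)$ into at most $\kappa^+$ classes, each of which indexes an antichain below $A$. If $\cf(2^\kappa)>\kappa^+$, one class has size $2^\kappa$. Otherwise $\cf(2^\kappa)=\kappa^+<2^\kappa$, and below every positive set there are antichains of every size less than $2^\kappa$. In that case take an antichain of size $\kappa^+$, and refine its members by antichains whose sizes are cofinal in $2^\kappa$.
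\end{proof}

\begin{proof}[Proof of Theorem~\ref{normal}]
Take the system of Proposition~\ref{system}. Its hopeless ideals are normal and measuring. By Proposition~\ref{refine} it suffices to show that it is wide. This is immediate under (i), and follows from Lemma~\ref{gch} under (iii).

Under (ii), fix $p$ and build a binary tree $\langle p_x:x\in2^{\le\kappa}\rangle$ below $p$. At successors use Lemma~\ref{split} to make $Y_{p_{x\cat0}}\cap Y_{p_{x\cat1}}$ bounded. At limits, including $\kappa$, use $\kappa^+$-closure. The sets $Y_{p_x}$ for $x\in2^\kappa$ form an antichain in $I_p^+$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
A $\kappa^+$-saturated ideal is precipitous by Solovay \cite{So}. So if $2^\kappa=\kappa^+$, either there is a normal saturated ideal and we are done, or (i) applies. If $2^\kappa>\kappa^+$, the failure of the second, third or fourth condition gives (iii), (i) or (ii) respectively, unless $\kappa$ is measurable. In that case there is nothing to prove.
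\end{proof}

\section{The Model}

We now prove Theorem~\ref{model}. We arrange that the well-founded generic normal ultrafilters on $\kappa$ are determined by branches through a single $\kappa^+$-Suslin tree. Using a Suslin tree to hide measurability goes back to Kunen \cite{Ku2}. Using nonstationary support to control the extensions of a measure is due to Friedman and Magidor \cite{FM}.

\subsection{The tools}

Let $W=L[U]$, and let $j:W\to M$ be the ultrapower by $U$. Then $W$ satisfies GCH, and $W$ and $M$ have the same $H_{\kappa^+}$, which we call $H$. We use two standard facts.

\begin{fact}[Kunen \cite{Ku1}; see {\cite[\S20]{Ka}}]\label{kunen}
Let $i$ be the generic ultrapower map given by a precipitous ideal on $\kappa$ in $W$ or in a set-generic extension of $W$. Then $L[i(U)]$ is an iterated ultrapower of $W$ by $U$, and $i$ agrees with the iteration map on $\Pw(\kappa)^W$. In particular, if the ideal is normal, its dual filter includes $U$.
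\end{fact}

The agreement holds because both maps fix a proper class of ordinals. Every subset of $\kappa$ in $W$ is definable from $U$, members of that class, and ordinals below $\kappa$.

\begin{fact}\label{diamond}
Some sequence in $M$ is, in $W$, a $\diamondsuit$-sequence on $\{\delta<\kappa^+:\cf\delta=\kappa\}$.
\end{fact}

Indeed, by condensation \cite[\S5]{St}, Jensen's recursion along the fine structural hierarchy of $W$ produces such a sequence. It is definable over the $\kappa^+$-th level of that hierarchy, which $W$ shares with $M$.

Using a bijection between $\kappa^+$ and $H$ in $M$, we obtain $d=\langle d_\delta:\delta<\kappa^+\rangle\in M$ with the following property in $W$. If $A\subseteq H$, and $\langle H_\delta:\delta<\kappa^+\rangle$ is a continuous increasing chain of sets of size $\kappa$ with union $H$, then $A\cap H_\delta=d_\delta$ for stationarily many $\delta$ of cofinality $\kappa$. Fix a function $\alpha\mapsto\langle d^\alpha_\delta:\delta<\alpha^+\rangle$ representing $d$ in $M$.

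\begin{remark}\label{LU}
In $W$ itself, Theorem~\ref{tree}(c) holds only because $\kappa$ is measurable. If $\Pw(\kappa)/I$ has a dense $\omega_1$-closed subset, then the generic ultrapower is closed under $\omega$-sequences. The iteration in Fact~\ref{kunen} must then be finite, since otherwise the first $\omega$ critical points would singularize a regular cardinal of the iterate. So the generic ultrafilter lies in $W$, and $\Pw(\kappa)/I$ is atomic.
\end{remark}

Let $\alpha$ be inaccessible and let $e=\langle e_\delta:\delta<\alpha^+\rangle$ be any sequence. Call a rooted tree $T$ with underlying set $\alpha^+$ \emph{good for} $e$ if:
\begin{itemize}
\item $T$ has height $\alpha^+$ and levels of size at most $\alpha$;
\item every node has two incomparable extensions, and has extensions on all higher levels;
\item every chain of length less than $\alpha$ has an upper bound;
\item whenever $\cf\delta=\alpha$ and $e_\delta$ is a maximal antichain in $T\rest\delta$, the first $\delta$ levels of $T$, each node on level $\delta$ extends a member of $e_\delta$.
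\end{itemize}
Such a tree always exists. At limit levels of cofinality less than $\alpha$, continue all branches. At levels of cofinality $\alpha$, continue one branch through each node, passing through $e_\delta$ when required. We force with trees in the reverse order.

\subsection{The construction}

Define in $W$ an iteration $\langle\PP_\alpha,\dot\QQ_\alpha:\alpha<\kappa\rangle$ with limit $\PP$. The support of a condition is required to be nonstationary in every inaccessible $\beta\le\kappa$, and is otherwise unrestricted. The forcing $\QQ_\alpha$ is trivial unless $\alpha$ is inaccessible in $W[G_\alpha]$ and $(\alpha^+)^W$ is a cardinal there. In that case $\QQ_\alpha$ is a tree $T_\alpha$ which is good for the sequence
\[
e^\alpha_\delta=\{\xi:(r,\xi)\in d^\alpha_\delta\text{ for some }r\in G_\alpha\},
\]
and $b_\alpha$ denotes the generic branch.

With the usual choice of names, $\PP\subseteq H$, and $|\PP_{\alpha+1}|$ is less than the least inaccessible $\alpha^*$ above $\alpha$. The first $\kappa$ stages of $j(\PP)$ form $\PP$, and each $p\in\PP$ is represented in $M$ by $\alpha\mapsto p\rest\alpha$.

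Say that $q$ \emph{reduces} a dense open $D\subseteq\PP$ \emph{at} $\alpha$ if the set of $r\in\PP_{\alpha+1}$ with $r\cat q\rest(\alpha,\kappa)\in D$ is dense below $q\rest(\alpha+1)$. Call $N\prec H_\chi$, for a large regular $\chi$, \emph{suitable} if $|N|=\kappa$, ${}^{<\kappa}N\subseteq N$, and $\kappa,\PP\in N$. Then $V_\kappa^W\subseteq N$. The following fusion lemma is standard (compare \cite{FM,BU}); we prove the version we need.

\begin{lemma}\label{fusion}
\begin{itemize}
\item[(a)] Given $p\in\PP$, $\alpha<\kappa$ and fewer than $\alpha^*$ dense open sets, some $q\le p$ with $q\rest(\alpha+1)=p\rest(\alpha+1)$ reduces each of them at $\alpha$.
\item[(b)] Let $N$ be suitable, let $p\in\PP\cap N$, and let $D_i\in N$ be dense open for $i<\kappa$. There are $q\le p$, a club $C\subseteq\kappa$, and conditions $q_\alpha\in N$ for $\alpha\in C$, such that $q\le q_\alpha$ and $q_\alpha$ reduces $D_i$ at $\alpha$ for all $i\le\alpha$.
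\end{itemize}
\end{lemma}

\begin{proof}
(a) For a single $D$, choose a maximal antichain of conditions $r\le p\rest(\alpha+1)$, each with a tail $s_r$ such that $r\cat s_r\le p$ and $r\cat s_r\in D$. Mix the $s_r$ along this antichain, keeping the tail of $p$ off it. The support of the result is a union of fewer than $\alpha^*$ supports, so it is nonstationary in every inaccessible above $\alpha$. For several sets, repeat this step. Lower bounds at limits exist coordinatewise, since the iterands above $\alpha$ are $\alpha^*$-closed and supports can be united as before.

(b) We build a descending sequence $\langle p_\nu:\nu<\kappa\rangle$ in $N$ below $p$, clubs $C_\nu$ disjoint from $\supp(p_\nu)$, and a continuous increasing sequence $\langle\alpha_\nu:\nu<\kappa\rangle$. We maintain that $\alpha_\nu\notin\supp(p_\nu)$, and that all later conditions agree with $p_\nu$ on $\alpha_\nu+1$.

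At stage $0$ let $p'=p$ and pick $\alpha_0\notin\supp(p)$. At a successor stage $\nu$ let $p'=p_{\nu-1}$, and pick $\alpha_\nu>\alpha_{\nu-1}$ in $\bigcap_{\mu<\nu}C_\mu$.

At a limit stage, $\alpha_\nu=\sup_{\mu<\nu}\alpha_\mu$ lies in every earlier $C_\mu$. Let $p'$ be $\bigcup_{\mu<\nu}p_\mu\rest(\alpha_\mu+1)$ below $\alpha_\nu$, trivial at $\alpha_\nu$, and a coordinatewise lower bound above $\alpha_\nu$. This is a condition, because $\nu\le\alpha_\nu$ and its support misses the club $\{\alpha_\mu:\mu<\nu\}$ of $\alpha_\nu$. We can choose $p'\in N$, by the closure of $N$.

In each case obtain $p_\nu$ by applying (a) inside $N$ to $p'$, $\alpha_\nu$ and $\{D_i:i\le\alpha_\nu\}$. Finally put $q=\bigcup_\nu p_\nu\rest(\alpha_\nu+1)$, $C=\{\alpha_\nu:\nu<\kappa\}$ and $q_{\alpha_\nu}=p_\nu$. The club $C$ is disjoint from $\supp(q)$, so $q$ is a condition.
\end{proof}

Let $G$ be $\PP$-generic over $W$, and put $V=W[G]$. By (a), every $\alpha$-sequence of elements of $W$ with $\alpha<\kappa$ lies in $W[G_{\alpha+1}]$. Hence $\kappa$ is inaccessible in $V$. Also, fewer than $\kappa$ members of $U$ are always covered by a subset of $U$ in $W$ of size less than $\kappa$. So $U$ generates a $\kappa$-complete filter in $V$. Let $I_0$ be the dual ideal.

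If the $D_i$ in (b) list all dense open sets in $N$, then $q$ is \emph{$N$-generic}: it forces that $G\cap N$ meets each of them. This is because the conditions $r\cat q_\alpha\rest(\alpha,\kappa)$ belong to $N$. It follows that every function from $\kappa$ to $(\kappa^+)^W$ in $V$ is bounded and has a name in $H$. So $\kappa^+$ is preserved, $2^\kappa=\kappa^+$ in $V$, and all such functions lie in $M[G]$.

Consequently the $\kappa$-th iterand of $j(\PP)$ is a tree $T\in M[G]$. It is good, in $V$ as well as in $M[G]$, for the sequence $e_\delta=\{\xi:(r,\xi)\in d_\delta\text{ for some }r\in G\}$.

\begin{lemma}\label{suslin}
In $V$, the tree $T$ has no antichain of size $\kappa^+$, and hence no cofinal branch.
\end{lemma}

\begin{proof}
Let $p$ force that $\dot A$ is a maximal antichain of $T$. Let $\dot C$ name a club of $\delta$ such that $T\rest\delta$ has underlying set $\delta$ and $\dot A\cap\delta$ is a maximal antichain in it.

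In $W$, take a continuous $\in$-chain $\langle N_\delta:\delta<\kappa^+\rangle$ of elementary submodels of $H_\chi$ of size $\kappa$ containing $p,\dot A,\dot C$, with $N_0$ and each $N_{\delta+1}$ suitable. Then $N_\delta$ is suitable whenever $\cf\delta=\kappa$. By the choice of $d$, there is such a $\delta$ with $N_\delta\cap\kappa^+=\delta$ and
\[
d_\delta=\{(r,\xi)\in N_\delta:r\Vdash\xi\in\dot A\}.
\]
An $N_\delta$-generic $q\le p$ forces that $\delta\in\dot C$ and $\dot A\cap\delta=e_\delta$. By goodness it forces $\dot A\subseteq\delta$.
\end{proof}

\subsection{The ideals of the extension}

We use the following form of \L o\'s's theorem. Suppose a $\PP$-name $\tau\in M$ is represented by $\alpha\mapsto\tau_\alpha$, and $M[G]\models\varphi(\tau^G)$. Then
\begin{equation}\label{los}
W[G_\alpha]\models\varphi(\tau_\alpha^{G_\alpha})\quad\text{for $I_0$-almost all }\alpha.
\end{equation}
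Indeed, some $p\in G$ forces $\varphi(\tau)$ over $M$, so $p\rest\alpha$ forces $\varphi(\tau_\alpha)$ for $U$-almost all $\alpha$.

Each node $t\in T$ is an ordinal. Fix $f_t\in W$ representing it in $M$, and put
\[
A_t=\{\alpha<\kappa:\QQ_\alpha\text{ is nontrivial and }f_t(\alpha)\in b_\alpha\}.
\]

\begin{lemma}\label{read}
The following hold in $V$.
\begin{itemize}
\item[(a)] Each $A_t$ is $I_0$-positive. If $t$ extends $s$, then $A_t\subseteq_{I_0}A_s$. If $s$ and $t$ are incomparable, then $A_s\cap A_t\in I_0$.
\item[(b)] For every $X\subseteq\kappa$ there is a level of $T$ such that $A_t$ $I_0$-decides $X$ for all $t$ on or above that level.
\item[(c)] If $I\supseteq I_0$ is normal and $X\in I^+$, then every level of $T$ contains a node $t$ with $X\cap A_t\in I^+$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The last two assertions follow from \eqref{los}. For the first, let $Z\in U$ and $p\in\PP$. Since $\PP$ forces over $M$ that $t$ is a node of $T$, there is $\alpha\in Z\setminus\supp(p)$ such that $\PP_\alpha$ forces $f_t(\alpha)$ to be a node of $T_\alpha$. Placing $f_t(\alpha)$ at coordinate $\alpha$ of $p$ forces $\alpha\in A_t\cap Z$.

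(b) Let $\dot X$ name $X$, and let $D_\alpha$ be the set of conditions deciding ``$\alpha\in\dot X$''. By Lemma~\ref{fusion}(b) and density, there are a club $C$ and a sequence $\langle q_\alpha:\alpha\in C\rangle$ in $W$ such that $q_\alpha\in G$ and $q_\alpha$ reduces $D_\alpha$ at $\alpha$. So $W$ has a sequence of $\PP_{\alpha+1}$-names $\dot\varepsilon_\alpha$ for elements of $\{0,1\}$ such that, for $\alpha\in C$, we have $\alpha\in X$ if and only if $\varepsilon_\alpha=1$.

In $W[G_\alpha]$ let $B^k_\alpha$ be the set of conditions in $\QQ_\alpha$ forcing $\dot\varepsilon_\alpha=k$. The names for these sets represent in $M$ names for sets $B^0,B^1\subseteq T$ whose union is dense open. By Lemma~\ref{suslin}, $B^0\cup B^1$ contains all nodes from some level on. If $t\in B^k$, then $f_t(\alpha)\in B^k_\alpha$ for almost all $\alpha$, by \eqref{los}. Since $C\in U$, we get $A_t\subseteq_{I_0}X$ if $k=1$, and $A_t\subseteq_{I_0}\kappa\setminus X$ if $k=0$.

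(c) In $M[G]$, enumerate the level as $\langle t_i:i<\kappa\rangle$, allowing repetitions. Represent a name for this enumeration by a function in $W$. By \eqref{los} we obtain, for almost all $\alpha$, an enumeration $\langle t^\alpha_i:i<\alpha\rangle$ of a level of $T_\alpha$. Moreover, for each $i$ we have $t^\alpha_i=f_{t_i}(\alpha)$ for almost all $\alpha$. The branch $b_\alpha$ contains some $t_i^\alpha$ with $i<\alpha$. By normality, one $i$ works for an $I$-positive set of $\alpha\in X$, and then $X\cap A_{t_i}\in I^+$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{model}]
Work in $V$. Any $\kappa$ levels of $T$ are bounded in $\kappa^+$, and $T$ is $\kappa$-closed. So by Lemma~\ref{read}(a) and (b), the sets $A_t$ form a $\kappa$-system over $I_0$. Lemma~\ref{converse} gives part (a) of the theorem.

Let $I$ be a normal precipitous ideal. By Fact~\ref{kunen}, $I\supseteq I_0$. Given $X\in I^+$, apply Lemma~\ref{read}(c) at a level given by Lemma~\ref{read}(b). This yields $t$ with $A_t\in I^+$ and $A_t\subseteq_IX$. Doing so for each member of an antichain in $I^+$ yields an antichain in $T$ of the same size. Hence $I$ is $\kappa^+$-saturated.

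Suppose $I^+$ has a dense subset $\mathcal D$ of size at most $\kappa$. Choose $t$ such that $A_t\in I^+$ and $A_t$ decides $\mathcal D$. Any positive $X\subseteq A_t$ contains some $Y\in\mathcal D$ modulo $I$, and then $A_t\subseteq_IY\subseteq_IX$. So $A_t$ is an atom. By Lemma~\ref{read}(a) and (c), the set $\{s:A_t\subseteq_IA_s\}$ is then a cofinal branch through $T$, contrary to Lemma~\ref{suslin}.

Thus $I^+$ has no dense subset of size at most $\kappa$. In particular $I$ is not the dual of a normal measure, so $\kappa$ is not measurable. Finally, the levels of a dense tree are antichains, so a dense tree of height at most $\kappa$ would have size at most $\kappa$. This proves part (b).
\end{proof}

\section{Open Problems}\label{s.open}

Theorem~\ref{model} rules out a normal version of Theorem~\ref{tree}(c). It leaves open the corresponding question for Theorem~\ref{main}.

\begin{open}
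Does $\Win(\omega)$, or $\Win(\omega_1)$, imply in ZFC that $\kappa$ carries a normal precipitous ideal?
\end{open}

A counterexample must satisfy all four conditions in Corollary~\ref{cor}. By Theorem~\ref{main} it would carry a precipitous ideal extending $\NS$, but no normal one. Gitik \cite{Gi} constructed a model with a precipitous ideal on $\omega_1$ and no normal one. In his model, however, no precipitous ideal on $\omega_1$ extends the nonstationary ideal.

\begin{open}
Can the ideal in Theorem~\ref{tree}(b) always be taken normal?
\end{open}

\end{document}
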